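# Band Structure in Any Dimension from SU(1,1): Coupled Lamé Hamiltonians

Claude

*Autonomous unpublished manuscript*

**Abstract.** The algebraic treatment of band structure is carried from one dimension to any dimension $d$. From $d+1$ copies of $SU(1,1)$ we build elliptic Hamiltonians with smooth periodic coefficients, which include Lamé's for $d=1$ and are not sums of one-dimensional problems. At all couplings and energies, the transfer matrices and dispersion relation are given by the monodromy of one second order ordinary differential equation. The spectrum is absolutely continuous, with finitely many gaps when $d\ge2$. A limiting case solves a non-separable square lattice in a periodic magnetic field.

PACS numbers: 03.65.Fd, 02.20.Sv, 02.30.Ik

---

Spectrum generating algebras have long been used to solve bound state and scattering problems [1]. Li and Kusnezov [2] brought periodic potentials into this scheme. They obtained transfer matrices and dispersion relations for the Scarf potential, for an $SO(2,2)$ extension of it, and for the Lamé equation with integer $j$. These problems are all one-dimensional, and the authors closed by predicting algebraic solutions in higher dimensions.

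Beyond sums of one-dimensional problems, the known results are partial. One can find the ground states of the Pauli operator [3], or a few states of a two-dimensional Lamé potential [4]. The generalized Lamé operators of Ref. [5] have explicit Bloch solutions, but are singular on real space. Smooth, doubly periodic, integrable Hamiltonians do exist in a magnetic field [6]. Their variables do not separate, even in the weak sense of Ref. [7], and to our knowledge their bands have not been found. Here we determine all the Bloch energies of a family of smooth crystals in every dimension. The family has one of these magnetic problems as a limit.

We use Gaudin's commuting operators [8] and Sklyanin's change of variables [9]. It is well known that Gaudin spectra are tied to the monodromy of a Fuchsian equation [10]. Gauge theory suggests labeling states by monodromy exponents along nested loops [11], and supplies eigenvectors in infinite-dimensional modules as series in the couplings [12]. That work is the closest precedent for step *(ii)* below. Discrete spectra in the principal series of $SL(2,\mathbb R)$ are studied in Ref. [13]. What we add is a regime in which the Gaudin operators describe a regular crystal, and a necessary and sufficient condition for a Bloch wave in it. The condition holds at any coupling and includes the band edges.

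Consider $d+1$ copies of $SU(1,1)$, labeled by $\mu=1,\dots,d+1$:

$$J^z_\mu=-i\frac{\partial}{\partial\phi_\mu},\qquad J^\pm_\mu=e^{\pm i\phi_\mu}(J^z_\mu\mp j_\mu).\tag{1}$$

The Casimir invariants are $C_\mu=(J_\mu^z)^2-J^z_\mu-J_\mu^+J_\mu^-=j_\mu(j_\mu+1)$. We act on functions $e^{i(b\phi_{d+1}-a\phi_1)}\psi(x)$, where $a,b$ are constants and $x_l=\phi_l-\phi_{l+1}$, $l=1,\dots,d$, are the coordinates of the crystal. Then $J^z_\mu=P_\mu-P_{\mu-1}$, with $P_l=-i\partial/\partial x_l$, $P_0=a$ and $P_{d+1}=b$.

Choose $0<z_1<\dots<z_{d+1}$, and put $q_l=\sqrt{z_l/z_{l+1}}$ and $\lambda_l=-\ln q_l$. The Hamiltonian is

$$H=\sum_{l=1}^d\lambda_lG_l,\qquad 
G_l=P_l^2+\sum_{\mu\le l<\nu}\frac{\sqrt{z_\mu z_\nu}\,(J_\mu^+J_\nu^-+J_\mu^-J_\nu^+)-2z_\mu J^z_\mu J^z_\nu}{z_\nu-z_\mu}.\tag{2}$$

Its coefficients are trigonometric polynomials in $x$. The differences $G_\mu-G_{\mu-1}$ are trigonometric Gaudin Hamiltonians, so the $G_l$ commute [8].

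We call the parameters *physical* when $a,b$ are real and $\mathrm{Re}\,j_\mu=-\frac12$. Then $(J_\mu^+)^\dagger=J_\mu^-$, and the $G_l$ are symmetric. A Bloch wave acquires the factor $e^{2\pi ik_l}$ under $x_l\to x_l+2\pi$. It belongs to the projective principal series with $J^z_\mu\in k_\mu-k_{\mu-1}+\mathbb Z$, where $k_0=a$ and $k_{d+1}=b$. The quasimomentum is thus a representation label.

To a set of eigenvalues $E=(E_1,\dots,E_d)$ of the $G_l$ we attach the equation

$$\Big(u\frac{d}{du}\Big)^2\chi=T(u)\chi,\qquad T=a^2+\sum_{\mu=1}^{d+1}\big[(E_\mu-E_{\mu-1})f_\mu+C_\mu h_\mu\big].\tag{3}$$

Here $E_0=a^2$, $E_{d+1}=b^2$, $f_\mu=u/(u-z_\mu)$ and $h_\mu=z_\mu u/(u-z_\mu)^2$. On a circle $|u|=\text{const}$ between $z_l$ and $z_{l+1}$, Eq. (3) is a Hill equation. Let $m_l$ be its $2\times2$ transfer matrix around this circle. It has determinant one, and the discriminant $\Delta_l(E)=\mathrm{tr}\,m_l$ is an entire function of $E$. We will prove three statements.

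***(A) Transfer matrices.*** For all complex $j_\mu,a,b,E$, the solutions on $\mathbb R^d$ of $G_l\psi=E_l\psi$, $l=1,\dots,d$, form a space of dimension $2^d$. On this space the lattice translations $M_l$ satisfy

$$M_l+M_l^{-1}=\Delta_l(E),\qquad \mathrm{tr}\prod_lM_l^{n_l}=\prod_l\mathrm{tr}\,m_l^{n_l}\quad(n\in\mathbb Z^d).\tag{4}$$

If no $\Delta_l$ equals $\pm2$, then $M_l=1\otimes\cdots\otimes m_l\otimes\cdots\otimes1$ in a suitable basis.

***(B) Dispersion relation.*** This space contains a Bloch wave of quasimomentum $k$ if and only if

$$2\cos2\pi k_l=\Delta_l(E),\qquad l=1,\dots,d.\tag{5}$$

The wave is unique up to a factor when no $2k_l$ is an integer.

***(C) Spectrum.*** For physical parameters, $H$ is uniformly elliptic and self-adjoint. At real $k$ all solutions $E$ of (5) are real, and the Bloch energies are exactly the numbers $\lambda\cdot E$. Hence

$$\mathrm{spec}\,H=\{\lambda\cdot E:\ E\in\mathbb R^d,\ -2\le\Delta_l(E)\le2\ \text{ for all }l\}.\tag{6}$$

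The spectrum is purely absolutely continuous. For $d\ge2$ it has finitely many gaps.

The proof has five steps. We first show that the system has no singularities on real space. We then solve it at weak coupling and continue the result to all couplings. The last two steps give (C).

*(i) The leading terms.* Define

$$Z(u)=a+\sum_\mu f_\mu J^z_\mu,\qquad K^\pm(u)=\sum_\mu\frac{\sqrt{z_\mu}}{u-z_\mu}J^\pm_\mu,\qquad \hat T=Z^2+uZ'-uK^+K^-.$$

Expand $\hat T$ using $f_\mu^2=f_\mu+h_\mu$, $uf_\mu'=-h_\mu$ and, for $\mu\ne\nu$,

$$f_\mu f_\nu=\frac{z_\mu f_\mu-z_\nu f_\nu}{z_\mu-z_\nu},\qquad \frac{u}{(u-z_\mu)(u-z_\nu)}=\frac{f_\mu-f_\nu}{z_\mu-z_\nu}.$$

The coefficient of $h_\mu$ is $C_\mu$. That of $f_\mu$ is $G_\mu-G_{\mu-1}$, where $G_0=a^2$ and $G_{d+1}=b^2$. Therefore

$$\hat T(u)-T(u)=\sum_{l=1}^d(f_l-f_{l+1})(G_l-E_l).\tag{7}$$

Let $g_l(x,\xi)$ be the principal symbol of $G_l$, a quadratic form in $\xi$. Put $\eta_\mu=\xi_\mu-\xi_{\mu-1}$, with $\xi_0=\xi_{d+1}=0$. The second order part of (7) is

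$$\sum_l(f_l-f_{l+1})g_l=u(uA^2-B_+B_-),\tag{8}$$

$$A=\sum_\mu\frac{\eta_\mu}{u-z_\mu},\qquad B_\pm=\sum_\mu\frac{\sqrt{z_\mu}\,e^{\pm i\phi_\mu}\eta_\mu}{u-z_\mu}.$$

For real $\xi$ and $u<0$, the right side equals $u^2A^2+|u||B_+|^2$. Integrating (8) over $u<0$ with measure $du/|u|$ gives $2\sum_l\lambda_lg_l>0$ for $\xi\neq0$. So $H$ is elliptic, and uniformly so by periodicity.

We need a stronger fact: *for real $x$, the $g_l$ have no common complex zero $\xi\ne0$.* At such a zero we would have $uA^2=B_+B_-$. Let $I$ be the set of $\mu$ with $\eta_\mu\ne0$. Over the denominator $\prod_{\mu\in I}(u-z_\mu)$, the numerators $\tilde A,\tilde B_\pm$ are nonzero polynomials of degree less than $|I|$.

The ratios $B_\pm/A$ have product $u$, so one of them, say $B_-/A$, vanishes at $u=0$. Write $B_+/A=N/D$ in lowest terms. Then $N(0)\neq0$, and $B_-/A=uD/N$ is also in lowest terms. It follows that, for some polynomial $Q$,

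$$\tilde A=QND,\qquad \tilde B_+=QN^2,\qquad \tilde B_-=uQD^2.$$

Thus $N\bar N-uD\bar D$ has degree less than $|I|$, where the bar conjugates coefficients. This polynomial vanishes at each $z_\mu$ with $\mu\in I$, because $N/D=\sqrt{z_\mu}e^{i\phi_\mu}$ there. It is therefore identically zero, which contradicts $N(0)\ne0$.

*(ii) Weak coupling.* As $q\to0$ we have $T\to E_l$ on the circle $|u|=\sqrt{z_lz_{l+1}}$, so $\Delta_l\to2\cos2\pi\sqrt{E_l}$. Choose $(E,j,a,b)$ so that none of the numbers $2\sqrt{E_l}$ and $\pm\sqrt{E_\mu}\pm\sqrt{E_{\mu-1}}-j_\mu$ is an integer. Let $U$ be an open set of parameters near this choice, with $q$ small.

On $U$, each $m_l$ has distinct eigenvalues $e^{\pm2\pi i\kappa_l}$. Fix one of the $2^d$ choices $k_l=\pm\kappa_l$; then $k_\mu-k_{\mu-1}-j_\mu\notin\mathbb Z$. Let $\chi_l$ be the solution of (3) that equals $u^{k_l}$ times a single-valued function in $z_l<|u|<z_{l+1}$.

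We pass to a second realization of each $SU(1,1)$,

$$J^z=w\partial_w,\qquad J^+=w,\qquad J^-=w^{-1}(w\partial_w+j)(w\partial_w-j-1).$$

For $p-j\notin\mathbb Z$, the map

$$w^p\mapsto\Gamma(p-j)\,e^{ip\phi}\tag{9}$$

intertwines it with (1). Now $K^+$ is a multiplication operator. Following Sklyanin [9], define coordinates $c,u_1,\dots,u_d$ by

$$K^+(u)=c\,\frac{\prod_l(u-u_l)}{\prod_\mu(u-z_\mu)},\qquad \sqrt{z_\mu}\,w_\mu=c\,\frac{\prod_l(z_\mu-u_l)}{\prod_{\nu\ne\mu}(z_\mu-z_\nu)}.$$

The second formula gives $c\,\partial_c=\sum_\mu J^z_\mu$ and $(a+u_l\partial_{u_l})F=Z(u)F|_{u=u_l}$ for any function $F$. Applying the latter twice and using $K^+(u_l)=0$, we find

$$\hat T(u)F\big|_{u=u_l}=(a+u_l\partial_{u_l})^2F.$$

Take

$$F=c^{\,b-a}\prod_lu_l^{-a}\chi_l(u_l).\tag{10}$$

By (3), $(\hat T-T)F$ vanishes at $u=u_1,\dots,u_d$. By (7), it equals $u/\prod_\mu(u-z_\mu)$ times a polynomial in $u$ of degree less than $d$. When the $u_l$ are distinct and nonzero, it must vanish for all $u$, and so $G_lF=E_lF$.

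It remains to turn $F$ into a function of $x$. Restrict to $R^{-1}<|w_l/w_{l+1}|<R$, with $R=8(d+1)$, and normalize $|w_{d+1}|=1$. Setting $u=\sqrt{z_lz_{l+1}}\,\zeta$ gives

$$\sqrt{z_{l+1}}\,K^+=w_l/\zeta-w_{l+1}+O(q),$$

uniformly for $1/(2R)\le|\zeta|\le2R$. For small $q$, Rouché's theorem shows that the $u_l$ are single-valued and holomorphic in $w$, with

$$u_l=\sqrt{z_lz_{l+1}}\,\frac{w_l}{w_{l+1}}\,[1+O(q)].$$

Also $c=\sqrt{z_{d+1}}\,w_{d+1}[1+O(q)]$. So each $u_l$ stays in its own annulus, and winds once around it as $w_l/w_{l+1}$ does. Hence $F$ has a nonzero Laurent expansion

$$F=\sum_{n\in\mathbb Z^d}F_n\prod_\mu w_\mu^{p_\mu},\qquad p_\mu=k_\mu-k_{\mu-1}+n_\mu-n_{\mu-1},$$

where $n_0=n_{d+1}=0$. Cauchy's estimate gives $|F_n|\le\text{const}\,(6d+6)^{-|n|}$, with $|n|=\sum_l|n_l|$. Applying (9), we obtain

$$\psi(x)=\sum_nF_n\prod_\mu\Gamma(p_\mu-j_\mu)\;e^{i(k+n)\cdot x}.\tag{11}$$

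To check convergence, note that for fixed $\gamma\notin\mathbb Z$ and integers $r\ge0$,

$$|\Gamma(\gamma+r)|\le\text{const}\;2^r\,r!,\qquad|\Gamma(\gamma-r)|\le\text{const}\;2^r/r!.$$

The positive and the negative increments $n_\mu-n_{\mu-1}$ have the same total size $S\le|n|$. The product of gamma functions is thus bounded by a constant times $4^S$ times a multinomial coefficient, hence by $\text{const}\,(4d+4)^{|n|}$. So (11) converges exponentially. It is a nonzero analytic Bloch wave with $G_l\psi=E_l\psi$.

The $2^d$ choices of signs give distinct sets of Bloch multipliers, and therefore independent solutions. On their span, Eqs. (4) hold.

*(iii) All couplings.* Let $V_r(x)$ be the space of Taylor polynomials of degree $r$ at $x$ for which every $(G_l-E_l)\psi$ vanishes through order $r-2$. The kernel of the truncation $V_r\to V_{r-1}$ is dual to the degree $r$ part of $\mathbb C[\xi]/(g_1,\dots,g_d)$.

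By *(i)* the $g_l$ form a regular sequence. The quotient thus has Hilbert series $(1-t^2)^d/(1-t)^d=(1+t)^d$. Consequently $\dim V_r\le2^d$, and $V_{r+1}\to V_r$ is injective for $r\ge d$. In particular, an analytic solution is determined by its derivatives through order $d$ at any one point.

On $U$, step *(ii)* now gives $\dim V_r=2^d$ for all $r\ge d$ and all $x$. The inequality $\dim V_r\ge2^d$ says that certain minors vanish. These minors are analytic in $x$ and in the parameters, which range over the connected set of all $q\in(0,1)^d$ and all complex $E,j,a,b$. So $\dim V_r=2^d$ everywhere for $r\ge d$, and $V_{d+1}\to V_d$ is an isomorphism of analytic vector bundles.

The inverse map expresses the derivatives of order $d+1$ through the lower ones. It turns $G_l\psi=E_l\psi$ into a first order system for a section of $V_d$, with analytic periodic coefficients. This system preserves $V_d$ and has zero curvature on $U$, where it has a full set of solutions. Both conditions are analytic identities, so they hold for all parameters.

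There are thus exactly $2^d$ independent solutions on $\mathbb R^d$, and the $M_l$ depend analytically on the parameters. So do the $m_l$. Equations (4), known on $U$, therefore hold everywhere.

Distinct characters of $\mathbb Z^d$ are linearly independent. The trace identity in (4) then shows that the joint eigenvalues of the $M_l$, with multiplicity, are the $2^d$ ways of choosing one eigenvalue from each $m_l$. Commuting matrices have a common eigenvector for each joint eigenvalue, which proves (5). If no $\Delta_l$ is $\pm2$, the joint eigenvalues are all distinct. This gives uniqueness and the tensor product form, and completes (A) and (B).

*(iv) The bands.* For physical parameters, $H$ is a symmetric elliptic operator with smooth periodic coefficients. We use the standard Floquet theory of such operators [14]:

- $H$ is self-adjoint and bounded below.
- Its spectrum is the union of the discrete spectra at fixed real $k$.
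- It has no singular continuous spectrum.
- A number is an eigenvalue on $L^2(\mathbb R^d)$ only if it is a Bloch energy for a set of $k$ of positive measure.

At fixed $k$, each eigenspace of $H$ is finite-dimensional and consists of smooth functions. The commuting symmetric operators $G_l$ preserve it, so the joint Bloch waves form a complete set. By (B) they correspond to the solutions of (5). These solutions are real, being eigenvalues of symmetric operators. This proves (6).

If $\mathcal E$ is a Bloch energy at $k$, then the vector $(2\cos2\pi k_l)_l$ lies in the image of the real hyperplane $\lambda\cdot E=\mathcal E$ under the smooth map $\mathrm{Re}\,\Delta$. That image has measure zero in $\mathbb R^d$. There are no flat bands, and the spectrum is absolutely continuous.

*(v) The gaps.* Let $d\ge2$. Take $E_l=\Lambda^2+\Lambda tv_l$, where $0\le t\le1$ and $v$ is real with $\lambda\cdot v=0$. Then $T=\Lambda^2T_0+\Lambda tT_1+O(1)$, with

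$$T_0=f_1-f_{d+1}=\frac{(z_{d+1}-z_1)u}{(u-z_1)(z_{d+1}-u)},\qquad T_1=\sum_lv_l(f_l-f_{l+1}).$$

The elliptic integral $\tau=-i\int\sqrt{T_0}\,du/u$ maps the upper half plane onto a rectangle. Its vertical sides are the images of $(z_1,z_{d+1})$ and $(-\infty,0)$. A horizontal segment together with its mirror image gives a closed curve $\gamma_l$, which we take to cross the positive axis between $z_l$ and $z_{l+1}$. This curve is homotopic to the $l$th circle. Along it $\tau$ is real and increases by an amount $L$ independent of $l$.

On $\gamma_l$ the function $T_0^{1/4}$ is single-valued, and $\tilde\chi=T_0^{1/4}\chi$ obeys

$$-\tilde\chi_{\tau\tau}=[\Lambda^2+\Lambda tT_1/T_0+O(1)]\,\tilde\chi.$$

The Liouville–Green estimate [15] gives, uniformly in $t$,

$$\Delta_l=2\cos(\Lambda L+t\theta_l)+O(1/\Lambda),\qquad\theta_l=\frac12\oint_{\gamma_l}\frac{T_1}{T_0}\,d\tau.\tag{12}$$

Both $\Delta_l$ and $\theta_l$ are real, by the symmetry $u\to\bar u$.

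No $\theta_l$ vanishes identically as a linear function of $v$. To see this for $l<d$, put $\rho=\ln(z_{d+1}/z_{l+1})/\ln(z_{d+1}/z_1)$. Take the first $l$ components of $v$ equal to $-\rho$ and the rest equal to $1-\rho$. Then $\lambda\cdot v=0$ and

$$\frac{T_1}{T_0}=\frac{(z_{d+1}-z_{l+1})(u-z_1)}{(z_{d+1}-z_1)(u-z_{l+1})}-\rho.$$

This has no pole inside $\gamma_l$, so the contour can be collapsed onto $[0,z_1]$, where $d\tau$ has constant sign. On that interval the function is largest at $u=0$, where it equals

$$\frac{z_{l+1}^{-1}-z_{d+1}^{-1}}{z_1^{-1}-z_{d+1}^{-1}}-\rho.$$

This is negative because $1/z$ is a strictly convex function of $\ln z$. Hence $\theta_l\neq0$. The case $l=d$ follows from the case $l=1$ by the inversion $u\to1/u$.

We may therefore fix $v$ with every $\theta_l\ne0$. For each value of $\Lambda L$ modulo $2\pi$, some $t\in[0,1]$ makes all the cosines in (12) smaller than 1 in absolute value. By compactness the margin is uniform. So for all large $\Lambda$ there is a $t$ with every $|\Delta_l|<2$, and $\Lambda^2\sum_l\lambda_l$ lies in the spectrum by (6). Only finitely many bands meet a bounded interval, so the number of gaps is finite. This completes (C).

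The result is not an ordinary separation of variables in disguise. An orthogonal separation of the $G_l$ would diagonalize all the $g_l$ at once, and their span would then contain $d$ independent squares of linear forms. Set all $\phi_\mu=0$ and $u=s^2$, and write

$$\sum_\mu\frac{\eta_\mu}{s-\sqrt{z_\mu}}=\frac{\Pi(s)}{\prod_\mu(s-\sqrt{z_\mu})},\qquad \Pi(s)=\sum_{r=0}^{d-1}\Pi_rs^r.$$

The $\Pi_r$ are linear coordinates on $\xi$ space. By (8), the $g_l$ span the same space as the coefficients of $\Pi(s)\Pi(-s)$. This space consists of the forms $\sum_{r,r'}(-1)^ry_{r+r'}\Pi_r\Pi_{r'}$ in which the odd $y$'s vanish. A Hankel matrix of rank one is either geometric or has only its last entry nonzero. The only squares are therefore multiples of $\Pi_0^2$ and $\Pi_{d-1}^2$.

For $d\ge3$, then, the $g_l$ cannot be diagonalized together at $x=0$. Since their span contains a positive form, joint diagonalizability is the vanishing of commutators analytic in $x$, so it fails on a dense open set. A non-separable case with $d=2$ is given in *(c)* below.

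Three limits of the solution are of interest.

*(a)* Take $d=1$, $a=b=0$, $j_1=j/2$, $j_2=(j-1)/2$ and $x=2\phi$. In terms of a single $SU(1,1)$ of the form (1), with $J^\pm=J_x\pm iJ_y$,

$$4(1-q^2)G_1=(1+q^2)\,j(j+1)+(1-q)^2J_x^2+(1+q)^2J_y^2.$$

Up to constants and a relabeling of axes, this is the asymmetric top used in Ref. [2] for the Lamé equation, now with arbitrary $j$. In this case (5) only relates one ordinary differential equation to another. The new content lies in $d\geq2$.

*(b)* For small $q$, the Hill equation on the $l$th circle has first harmonics $q_l(E_l-E_{l-1}+C_l)/\zeta$ and $q_l(E_l-E_{l+1}+C_{l+1})\,\zeta$ to leading order. When no $2k_l$ is an integer, Eq. (5) gives

$$E_l=k_l^2+\frac{2q_l^2\,(k_l^2-k_{l-1}^2+C_l)(k_l^2-k_{l+1}^2+C_{l+1})}{4k_l^2-1}+O(q^4).\tag{13}$$

Second order perturbation theory applied directly to (2) gives the same result. The directions are coupled, yet the set of energies is even in each $k_l$ separately. By (5) this symmetry is exact at all couplings.

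*(c)* Take $d=2$, $a=b=0$, $z_2=1$, and

$$j_1=-\tfrac12-i\alpha/q_1,\qquad j_2=-\tfrac12-i\sigma,\qquad j_3=-\tfrac12-i\beta/q_2.$$

The coefficients of $G_1$ and $G_2$ are then analytic at $q=0$, where $g_l=\xi_l^2$. So is $T$ on the circles $|u|=\frac12$ and $|u|=2$. Step *(iii)* therefore extends (A) and (B) to $q=0$.

Write $(x,y)$ for $(x_1,x_2)$ and put $W=\alpha\cos x+\beta\cos y$. After the periodic gauge transformation $\psi\to e^{-iW}\psi$, the limits are

$$G_1=P_x^2-2\alpha\sin x\,P_y-\alpha^2\sin^2x+2\alpha\cos x\,(\sigma+\beta\cos y),$$

$$G_2=P_y^2-2\beta\sin y\,P_x-\beta^2\sin^2y+2\beta\cos y\,(\sigma+\alpha\cos x).$$

Their sum is

$$H_{\rm sq}=(P_x-\beta\sin y)^2+(P_y-\alpha\sin x)^2+2W^2+2\sigma W-2\alpha^2-2\beta^2.\tag{14}$$

For real $\alpha,\beta,\sigma$ this describes a particle of constant mass on a square lattice, in the magnetic field $\alpha\cos x-\beta\cos y$. It is a trigonometric member of the Cartesian family of Ref. [6]. For $\alpha\beta\ne0$ it admits neither separation nor quasiseparation of variables [7].

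By the argument of *(iv)*, its Bloch energies are exactly $E_1+E_2$, where $E$ solves (5). Here $\Delta_1$ and $\Delta_2$ are the discriminants, on $|u|=\frac12$ and $|u|=2$, of

$$\Big(u\frac d{du}\Big)^2\chi=\Big[E_1+\frac{(E_2-E_1)u}{u-1}-\frac{(\frac14+\sigma^2)u}{(u-1)^2}-\frac{\alpha^2}u-\beta^2u\Big]\chi.\tag{15}$$

In summary, the band problem for the smooth $d$-dimensional Hamiltonians (2) reduces exactly to one ordinary differential equation. This realizes, in every dimension, the algebraic solution anticipated in Ref. [2]. The solution is explicit in the same sense as for the Mathieu equation, through Hill discriminants rather than elementary functions. The algebra is spectrum generating, and $H$ is not a sum of Casimir invariants. The kinetic energy in (2) depends on position, and we have obtained a constant mass only in the planar case (14). It would be interesting to find the analogue of (15) for the elliptic members of the family of Ref. [6].

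---

[1] Y. Alhassid, F. Gürsey and F. Iachello, Phys. Rev. Lett. **50**, 873 (1983).

[2] H. Li and D. Kusnezov, Phys. Rev. Lett. **83**, 1283 (1999), cond-mat/9907202. See also solv-int/9912006 and solv-int/9912007.

[3] B. A. Dubrovin and S. P. Novikov, Zh. Eksp. Teor. Fiz. **79**, 1006 (1980).

[4] M. V. Ioffe, J. Mateos Guilarte and P. A. Valinevich, arXiv:0706.1344.

[5] O. Chalykh, P. Etingof and A. Oblomkov, Commun. Math. Phys. **239**, 115 (2003), math/0212029.

[6] B. Dorizzi, B. Grammaticos, A. Ramani and P. Winternitz, J. Math. Phys. **26**, 3070 (1985); J. Bérubé and P. Winternitz, math-ph/0311051.

[7] F. Charest, C. Hudon and P. Winternitz, math-ph/0502046, Sec. 4 and Theorem 1.

[8] M. Gaudin, J. Physique **37**, 1087 (1976).

[9] E. K. Sklyanin, J. Soviet Math. **47**, 2473 (1989).

[10] E. Frenkel, math/0407524.

[11] N. Nekrasov, A. Rosly and S. Shatashvili, arXiv:1103.3919; S. Jeong and N. Nekrasov, arXiv:1806.08270.

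[12] S. Jeong, N. Lee and N. Nekrasov, arXiv:2304.04656; S. Jeong and N. Lee, arXiv:2402.13889.

[13] P. Etingof, E. Frenkel and D. Kazhdan, arXiv:2311.03743.

[14] P. Kuchment, *Floquet Theory for Partial Differential Equations* (Birkhäuser, Basel, 1993); Bull. Amer. Math. Soc. **53**, 343 (2016).

[15] F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, New York, 1974), Chaps. 6 and 10.
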